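# The $RO(G)$-graded homotopy of $H\underline{\mathbb F}_p$ for all groups of finite or tame representation type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Yan [Y] gave an inductive formula for the groups $\pi_V^GH\underline{\mathbb F}_2$, $V\in RO(G)$, when $G$ is a cyclic $2$-group. The strongest related results I know of are the following.

* **Cyclic groups.** After work of Zeng, Ayala–Mazel-Gee–Rozenblyum, Basu–Dey and Dugger–Hazel (see [DH]), Zhang [Z] computed the whole graded Tambara functor of $H\underline{\mathbb Z}$. This determines the mod $p$ groups. A general reduction to Sylow subgroups, based on work of Angeltveit, is in [Z, §2].
* **Noncyclic groups.** Holler–Kriz [HK] treated elementary abelian $2$-groups; see also [DV], and [CP] for $C_p\times C_p$. Lu [Lu] treated $Q_8$. Kriz–Lu [KL] and Liu [Li] treated dihedral groups of order twice an odd prime, and Liu also applied his method to $A_5$.
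* **Subgroups of $SO(3)$.** Hogle–May–Zou [HMZ] proved that the coefficient ring is self-injective, without computing it.

**Main Theorem.** *Let $G$ be a finite group whose Sylow $p$-subgroup is cyclic, dihedral, generalized quaternion or semidihedral. Then Theorems 1–3 below give $\pi_V^GH\underline{\mathbb F}_p$ explicitly for every $V\in RO(G)$.*

By theorems of Higman and Bondarenko–Drozd, these are exactly the groups for which $\overline{\mathbb F}_pG$ has finite or tame representation type. At every prime they include all finite subgroups of $SO(3)$ and all groups with periodic cohomology. At $p=2$ they also include $SL_2(q)$ and $PSL_2(q)$ for odd $q$, as well as $GL_2(3)$, $A_7$ and $M_{11}$.

To my knowledge the following parts are new:

* the dihedral $2$-groups of order at least $8$;
* the quaternion groups of order at least $16$;
* all semidihedral groups;
* the explicit formulas for arbitrary $G$.

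The cyclic and Klein four cases are known, and are included as base cases. Like Yan's theorem, the result determines the groups in all degrees. I do not determine the full ring structure.

## 2. The formulas

Put $k=\mathbb F_p$ and $H=H\underline k$. Ordinary cohomology has coefficients in $k$, and $h(-)$ denotes the Hilbert series of a graded vector space. For a virtual representation $V$ of dimension $|V|$, set
$$M_G^d(V)=\pi^G_{|V|-V-d}H,\qquad P_G(V)=\sum_d\dim M^d_G(V)\,t^d,\qquad c_K(V)=|V|-|V^K|.$$
Thus $\dim\pi_V^GH$ is the coefficient of $t^{-|V|}$ in $P_G(-V)$. Trivial summands of $V$ do not affect $M_G(V)$.

Write $z_+=\max(z,0)$ and $[a,b]=t^a+\dots+t^b$, which is $0$ if $a>b$. Put
$$f(c)=[0,c]+[c+2,0].$$

Each of our $p$-groups comes with a faithful real representation $\lambda$. Let $\zeta=e^{2\pi i/2^{n+1}}$.

* $C_{p^n}$ acts on $\lambda=\mathbb C$ by rotations.
* The dihedral group $D(n)$ of order $2^{n+1}$, $n\ge1$, acts on $\lambda=\mathbb C$ by $r=\zeta^2$ and $s(z)=\bar z$.
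* The quaternion group $Q(n)$ of order $2^{n+2}$, $n\ge1$, acts on $\lambda=\mathbb C^2$ by $r=\mathrm{diag}(\zeta,\zeta^{-1})$ and $s(z_1,z_2)=(-z_2,z_1)$.
* The semidihedral group $SD(n)$ of order $2^{n+2}$, $n\ge2$, acts on $\lambda=\mathbb C^2$ by $r=\mathrm{diag}(\zeta,-\zeta^{-1})$ and $s(z_1,z_2)=(z_2,z_1)$.

Except for the Klein group $D(1)$, each has a unique central subgroup $Z$ of order $p$. We have $D(n+1)/Z=Q(n)/Z=SD(n)/Z=D(n)$.

Put $A=\langle s\rangle$ and $B=\langle rs\rangle$, and let $\delta$ be the sign representation with kernel $\langle r\rangle$. For $D(n)$ put $W=\lambda+\delta$. For $D(1)$, this is the sum of the three sign representations.

**Theorem 1 (base cases).**

(a) *Let $S=C_{p^n}$. Let $0=b_0,b_1,\dots,b_e$ be the sequence $(c_{C_{p^j}}(V))_{0\le j\le n}$ with consecutive repetitions deleted. Then*
$$P_S(V)=t^{b_e}+\sum_{b_{j-1}<b_j}[b_{j-1},b_j-1]+\sum_{b_{j-1}>b_j}\Big([b_j+1,b_{j-1}]-(1+t)t^{b_j}R_j\Big).$$
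*Here $R_e=1$. For $j<e$, $R_j$ is $1+t$ if $b_{j+1}>b_j$, and $0$ otherwise.*

(b) *Let $K=D(1)$, with subgroups $K_1,K_2,K_3$ of order two. Put $m=c_K(V)$ and*
$$e_d=(d+1)_+-\sum_{i=1}^3(d-c_{K_i}(V))_+.$$
*For $d\le m+1$,*
$$\dim M_K^d(V)=(e_d)_++(-e_{d-1})_+.$$
*For $d\ge m+2$, $\dim M_K^d(V)=\dim M_K^{-d}(-V-W)$, and the first formula applies to the right side.*

### Auxiliary data for dihedral groups

Let $x,y\in H^1(D(n))$ be the basis dual to $s,rs$, with corresponding sign representations $\sigma_x,\sigma_y$. Let $w=w_2(\lambda)$. We use these standard facts [AM, IV.2]:

* $H^*(D(1))=k[x,y]$ with $w=xy$, and $H^*(D(n))=k[x,y,w]/(xy)$ for $n\ge2$.
* $Sq^1w=(x+y)w$.
* Inflation $\inf:H^*(D(n-1))\to H^*(D(n))$ preserves $x,y$ and kills $w$.
* $H^*(D(n))\to H^*(S^3/Q(n))$ is onto, with kernel $(w+x^2+y^2,\,(x+y)w)$.

Let $V\in RO(D(n))$, $a=c_A(V)$ and $b=c_B(V)$. We define a graded subspace $I(V)\subset H^*(D(n))$. For $n=1$, $I^d(V)$ consists of the forms of degree $d$ divisible by
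$$y^{(d-a)_+}\,x^{(d-b)_+}\,(x+y)^{(d-c_{\langle r\rangle}(V))_+}.$$
For $n\ge2$, put $l=c_Z(V)/2$. Set $I(V)=0$ if $l<0$, and otherwise
$$I(V)=\sum_{j=0}^{l-1}w^jJ(a-j,b-j)+w^l\inf I(V^Z).\tag{1}$$
Here $J(a,b)$ is spanned by the $x^i$ with $1\le i\le a$, the $y^i$ with $1\le i\le b$, and also $1$ if $a,b\ge0$.

Consider the numbers $c_{C_{2^j}}(V)$, $1\le j<n$, for the rotation subgroups $C_{2^j}$. Call $V$ *positive* or *negative* according to the sign of the first nonzero one. If all vanish, call $V$ *neutral* and put $\bar V=V^{\langle r^2\rangle}\in RO(D(1))$. Define
$$\tau_D(V)=f(a)+f(b)+\begin{cases}-1&\max(a,b)\ge0,\\ t&\text{otherwise,}\end{cases}$$
and define $R_D$ and $R_A$ by the following table.

| $V$ | $R_D(V)$ | $R_A(V)$, for $a<0$ |
|---|---|---|
| positive | $\tau_D(V)$ | $f(a)$ |
| negative | $0$ | $0$ |
| neutral | $\dfrac{P(\bar V)+t\tau_D(V)-t^2P(\bar V-\sigma_x-\sigma_y)}{1+t}$ | $\dfrac{P(\bar V)+tf(a)-tP(\bar V-\sigma_y)}{1+t}$ |

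In the last row $P=P_{D(1)}$. For $a\ge0$ set $R_A(V)=0$.

**Theorem 2 (2-groups of maximal class).** *Let $S$ be $D(n)$ with $n\ge2$, or $Q(n)$, or $SD(n)$. Put $q=|\lambda|$, $U=V^Z$ and $l=c_Z(V)/q$. Then*
$$P_S(V)=\begin{cases}\displaystyle t^{ql}P_{S/Z}(U)+\sum_{i=1}^{l}t^{q(l-i)}\tau(U+i\lambda),&l\ge0,\\[2mm] \displaystyle t^{ql}\big(P_{S/Z}(U)-(1+t)R(U)\big)+\sum_{i=l+1}^{0}t^{q(l-i)+1}\tau(U+i\lambda),&l<0,\end{cases}\tag{2}$$
*where $\tau$ and $R$ are as follows.*

(D) *For $D(n)$, $\tau=\tau_D$ and $R=R_D$.*

(Q) *For $Q(n)$, $\tau=1+2t+2t^2+t^3$, and $R(U)$ is the Hilbert series of the image of $I(U)$ in*
$$H^*(D(n))/(w+x^2+y^2,\,(x+y)w).$$

(SD) *For $SD(n)$,*
$$\tau(V)=f(a)+t+t^2+t^3f(a-2),\qquad a=c_A(V),$$
*and $R(U)$ is $R_A(U)$ plus the Hilbert series of the image of $I(U)$ in*
$$H^*(D(n))/(w+y^2,\,y^\nu).$$
*Here $\nu=3$ if $c_A(U)\ge1$, and $\nu=4$ otherwise.*

To pass to arbitrary groups, define
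$$g_m=\sum_{d=0}^{3m}\Big\lceil\frac{\min(d,6m-2d)}3\Big\rceil t^d\quad(m\ge0),\qquad g_m(t)=g_{-m-1}(t^{-1})\quad(m<0),$$
$$\Theta_{m,l}=\begin{cases}t^{4l}g_m+(t+t^2)\sum_{i=0}^{l-1}t^{4i},&l\ge0,\\ t^{4l}\big(g_m-\mathbf 1_{m>0}\,t(1+t)^2\big)+(t^2+t^3)\sum_{i=l}^{-1}t^{4i},&l<0.\end{cases}$$

**Theorem 3 (arbitrary groups).** *Let $G$ be as in the Main Theorem, with Sylow $p$-subgroup $S\ne1$, and let $V\in RO(G)$.*

(a) *Let $p=2$. Let $\mathcal E$ represent the $S$-conjugacy classes of subgroups $E\le S$, isomorphic to $D(1)$ or $Q(1)$, on which $N_G(E)$ induces an automorphism of order $3$. Modulo trivial summands, write $V|_E=m_EW+l_E\lambda$, where $W$ comes from $D(1)$ and $l_E=0$ if $E\cong D(1)$. Then*
$$P_G(V)=P_S(V)-\sum_{E\in\mathcal E}\frac{2}{[N_S(E):E]}\,\Theta_{m_E,l_E}.$$

(b) *Let $p$ be odd, and let $\chi$ be the character of $N_G(S)$ on $H^1(S)$. Let $\langle F\rangle$ be the sum of those terms $F_dt^d$ of a series $F$ for which $\det_V\cdot\chi^{\lceil d/2\rceil}$ is trivial on $N_G(S)$. Put $\epsilon=(1-t^{c_S(V)+1})/(1-t)$. Then*
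$$P_G(V)=\langle\epsilon\rangle+(1+t)\Big\langle\frac{P_S(V)-\epsilon}{1+t}\Big\rangle.$$

If $S=1$, then $M_G(V)=M_1(V)^G$. In that case $P_G(V)$ is $1$ or $0$ according as $\det_V$ is trivial mod $p$ or not.

## 3. Preliminaries

For a $G$-CW pair, put
$$M^d_G(V;X,Y)=[X_+/Y_+,\,S^{V-|V|+d}\wedge H]^G.$$
A map $Y\to X$ is regarded as a pair using its mapping cylinder. We use three standard facts.

**(F1)** For $V=V_+-V_-$, put $C(V)=\mathrm{Hom}_k(\tilde C_*S^{V_-},\tilde C_*S^{V_+})$. Then $\pi_*^G(X_+\wedge S^V\wedge H)$ is the homology of $(C_*X\otimes C(V))^G$. Up to a shift, $M_G(V;X,Y)$ is the cohomology of $\mathrm{Hom}_{kG}(C_*(X,Y),C(V))$. In particular, if $V$ is inflated from $G/N$, then
$$M_G(V;X,Y)=M_{G/N}(V;X/N,Y/N).$$
For a point, this is the induction formula used in [Y].

**(F2)** Projection from $EG$ gives a natural multiplicative map
$$\beta:M_G^d(V;X,Y)\to H_G^d(X,Y;\det\nolimits_V)$$
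to Borel cohomology. It is an isomorphism if $G$ acts freely on $X\setminus Y$. It takes $a_\mu\in M^{|\mu|}(\mu)$ to the Euler class of $\mu$. For $p$-groups the twist is trivial.

**(F3)** For $G=C_2$, $p=2$ and the sign representation $\sigma$, we have $P(c\sigma)=f(c)$. For $c\ge0$, $\beta$ is an isomorphism onto $H^{\le c}(C_2)$. For $c<0$, $\beta=0$. (See [Y, §3].) So restriction to the trivial group is nonzero exactly when $c\ge0$. Let $u_\sigma\in M^0(\sigma)$ be the class with $\beta(u_\sigma)=1$.

**Lemma 4 (Thom classes).** *Let $G$ be a $p$-group and $X$ a connected $G$-CW complex. Suppose $V$ restricts to a multiple of the trivial representation on every isotropy group. Then there is $u\in M^0(V;X)$ with $\beta(u)=1$. Multiplication by $u$ is an isomorphism in every grading, for every pair over $X$.*

*Proof.* On orbits mapping to $X$, restriction to the trivial group identifies the coefficient system $G/K\mapsto M_K^*(V)$ with the constant system $k$ in degree $0$. The cellular spectral sequence gives $M^0(V;X)=H^0(X/G)=k$. Multiplication by the generator is an isomorphism on each orbit, hence on all pairs over $X$. ∎

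The next lemma adapts the proof of Anderson self-duality for subgroups of $SO(3)$, due to Kong, Krause, Liu, Shi and Xu (see [HMZ]). Restricting to a family of subgroups makes it usable for quaternion and semidihedral groups as well.

**Lemma 5 (partial duality).** *Let $G\subset SO(\mu)$, and suppose $S(\mu)/G$ is a closed connected orientable manifold. Let $\mathcal F$ be a family of subgroups such that $S(\mu)/K$ is a sphere for each $K\in\mathcal F$. Put $\Omega=S^{|\mu|-\mu}\wedge H$. Then $\pi_0^G\Omega=k$, and the natural pairing*
$$\pi_i^G(Y\wedge H)\otimes[Y,\Sigma^i\Omega]^G\to\pi_0^G\Omega$$
*is perfect for every $Y$ in the thick subcategory generated by the $G/K_+$ with $K\in\mathcal F$.*

*Proof.* We have $\pi_{-d}^K\Omega=\tilde H^{|\mu|+d}(S^\mu/K)$. Hence $\pi_0^G\Omega=k$, and for $K\in\mathcal F$ the graded group $\pi_*^K\Omega$ is $k$ in degree $0$.

The top cells of $S^\mu$ are free, so every invariant top cochain is a transfer from the trivial group. Thus $\mathrm{tr}_1^G$ is onto on $\pi_0\Omega$, and therefore so is $\mathrm{tr}_K^G$. For $Y=G/K_+$ the pairing is this transfer, so it is perfect. The five lemma finishes the proof. ∎

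For $(G,\mu)=(C_2,2\sigma)$ or $(D(1),W)$, the family may contain all subgroups. So multiplication is a perfect pairing
$$M^d(V)\otimes M^{-d}(-V-\mu)\to M^0(-\mu)=k.\tag{3}$$

## 4. Multiplication by the Euler class

In this section $S$ is cyclic of order greater than $2$, or is one of the groups in Theorem 2.

Every irreducible real representation $\lambda'$ that is nontrivial on $Z$ is obtained from $\lambda$ by raising the defining roots of unity to a positive power $j$ prime to $p$. The coordinatewise $j$-th power is an equivariant map $S^\lambda\to S^{\lambda'}$. It has degree prime to $p$ on every fixed sphere, so it becomes an equivalence after smashing with $H$. We may therefore assume
$$V=U+l\lambda,\qquad U=V^Z.$$

The sphere $S(\lambda)$ is free for cyclic and quaternion groups. Its nontrivial isotropy groups are the conjugates of $A$ and $B$ for $D(n)$, and the conjugates of $A$ for $SD(n)$. In every case $Z$ acts freely.

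Put $T(V)=M_S(V;S(\lambda))$ and $q=|\lambda|$. The cofibration $S(\lambda)_+\to S^0\to S^\lambda$ gives an exact sequence
$$M^{d-q}(V-\lambda)\xrightarrow{a_\lambda}M^d(V)\xrightarrow{\rho_V}T^d(V)\to M^{d+1-q}(V-\lambda).$$
From now on, *define* $\tau(V)=h(T(V))$ and $R(V)=h(\operatorname{im}\rho_V)$. Exactness gives
$$t^qP(V-\lambda)=P(V)+t\tau(V)-(1+t)R(V).\tag{4}$$
The same identity holds for any group, with any representation in place of $\lambda$.

**Proposition 6.** *The map $\rho_{U+l\lambda}$ is onto for $l\ge1$ and zero for $l\le-1$.*

*Proof.* For any $V'$, the map $\rho_{V'+\lambda}$ is onto if and only if $a_\lambda$ is injective on $M(V')$. This holds if and only if the map
$$j_{V'}:\pi_*^S(S(\lambda)_+\wedge S^{V'}\wedge H)\to\pi_*^S(S^{V'}\wedge H)$$
is zero.

*The case $l=1$.* By (F1), $j_U$ is induced by $(C_*S(\lambda)\otimes C(U))^S\to C(U)^S$. The complex $C_*S(\lambda)\otimes C(U)$ is degreewise $kZ$-free, so each invariant element is a $Z$-norm. Since $Z$ acts trivially on $C(U)$, every $Z$-norm there is zero. Thus $j_U=0$.

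*The case $l>1$.* Let $\kappa$ be $0$ for cyclic and quaternion groups, $\delta$ for $D(n)$, and $2\delta$ for $SD(n)$. Then $\kappa$ is inflated from $S/Z$, and $\lambda-\kappa$ satisfies the hypothesis of Lemma 4 on $S(\lambda)$. By the first case, its Thom class lifts to $u\in M^0(\lambda-\kappa)$.

Put $V_1=V-(l-1)(\lambda-\kappa)$. The map $\rho_{V_1}$ is onto by the first case, and $u^{l-1}:T(V_1)\to T(V)$ is bijective. Hence $\rho_V$ is onto.

*The case $l\le-1$.* Apply Lemma 5 with $\mu=W$ for $D(n)$ and $\mu=\lambda$ otherwise. Take for $\mathcal F$ the isotropy groups of $S(\lambda)$. The quotient $S(\mu)/S$ is $S^1$, $S^2$, $S^3/Q(n)$ or $\mathbb RP^3$; the last case is checked directly at the start of §7. The nontrivial groups in $\mathcal F$ act by half-turns, so their quotients are spheres.

Put $V'=-V-\mu$. It contains $\lambda$ with multiplicity $-l-1\ge0$, so $j_{V'}=0$. The lemma applies to $Y=S(\lambda)_+\wedge S^{V'}$, and pairs $\pi_*^S(Y\wedge H)$ perfectly with $T(V)$. By naturality,
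$$\langle\eta,\rho_V\xi\rangle=\langle j_{V'}\eta,\xi\rangle=0$$
for all $\eta$ and $\xi$. Hence $\rho_V=0$. ∎

By (F1), $P_S(U)=P_{S/Z}(U)$. Iterating (4) upwards or downwards from $U$, using Proposition 6, gives formula (2). It remains to compute $\tau(V)$ and $R(U)$.

## 5. Proof of Theorem 1

### Cyclic groups

Here $\tau=1+t$. By (F1), $\rho_U$ is the corresponding map for $S/Z$ acting on the circle $S(\lambda)/Z$. There are three cases.

* If $|S/Z|>2$, then $R_S(U)=R_{S/Z}(U)$.
* If $S/Z=1$, then $R_S(U)=1$.
* If $S/Z=C_2$ and $U=c\sigma$, then (F3) gives $R_S(U)=1+t$, $1$ or $0$ for $c>0$, $c=0$ or $c<0$ respectively.

Together with Proposition 6, this shows that $R_S(U)$ is $1+t$ or $0$ according as the first nonzero $c_{C_{p^j}}(U)$ is positive or negative. It is $1$ if all of them vanish.

With $b=c_Z(V)$, formula (2) becomes
$$P(V)=t^bP(U)+\begin{cases}[0,b-1],&b\ge0,\\ [b+1,0]-(1+t)t^bR(U),&b<0.\end{cases}$$
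By (F3) this also holds for $S=C_2$, with $R(U)=1$. Iterating gives (a).

### The Klein group

Put $c_i=c_{K_i}(V)$, so that $c_1+c_2+c_3=2m$. Let $x_i\in H^1(K)$ and the sign representation $\sigma_i$ have kernel $K_i$.

Let $X_i=E(K/K_i)$. Let $X$ be the union along $EK$ of the mapping cylinders of the three maps $EK\to X_i$. Its fixed sets show that $X$ is the universal space for the proper subgroups of $K$. By excision there is an exact sequence
$$M^d(V;X)\to H^d(K)\to\bigoplus_iN_i^d\to M^{d+1}(V;X),\qquad N_i^d=M^{d+1}(V;X_i,EK).$$

To compute $N_i$, use Lemma 4 to replace $V$ by $c_i\sigma_j$, where $j\ne i$. Since $K=K_i\times K_j$, the quotient of $(X_i,EK)$ by $K_j$ is $(\mathrm{pt},EK_i)\times BK_j$.

By (F3), $M_{C_2}^{e+1}(c\sigma;\mathrm{pt},EC_2)$ is $k$ for $e>c$ and zero otherwise, and $H^e(C_2)$ injects into it for $e>c$. Now tensor with $H^*(BK_j)=k[x_i]$. We find that $\dim N_i^d=(d-c_i)_+$, and that the kernel of $H^d(K)\to N_i^d$ consists of the multiples of $x_i^{(d-c_i)_+}$.

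So the middle map of the sequence has kernel $I^d(V)$, of dimension $(e_d)_+$. Its cokernel has dimension $(-e_d)_+$. Hence
$$\dim M^d(V;X)=(e_d)_++(-e_{d-1})_+.$$
Taking $V=0$ shows that $\tilde H^j(X/K)=0$ for $j\le1$.

Each $a_{\sigma_i}$ is invertible on the cofibre of $X_+\to S^0$. Therefore
$$M^d(V;\mathrm{pt},X)\cong\tilde H^{d-m-1}(X/K),$$
which vanishes for $d\le m+2$. Thus $M^d(V)=M^d(V;X)$ for $d\le m+1$. The remaining degrees follow from (3), since $c_K(-V-W)=-m-3$. This proves (b). ∎

The argument also shows that
$$\beta(M_K(V))=I(V).\tag{5}$$
This is immediate in degrees $d\le m+1$. In larger degrees $I^d(V)=0$, because $\sum(d-c_i)_+\ge3d-2m>d$, and $\beta$ factors through $M(V;X)$.

## 6. Dihedral and quaternion groups

For $D=D(n)$, the circle $S(\lambda)$ has vertex orbits $D/A$ and $D/B$, and one free orbit of edges. This gives an exact sequence
$$T^d(V)\to M_A^d(V)\oplus M_B^d(V)\to M_1^d(V)\to T^{d+1}(V).\tag{6}$$
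By (F3), $\tau=\tau_D$.

The circle $S(\lambda)/Z$ is the standard circle of $D(n-1)$. By (F1), $\rho$ is therefore unchanged by inflation. Pass to successive quotients until either $c_Z(V)\ne0$ or the group is $D(1)$. Proposition 6 in the first case, and (4) in the second, give $R=R_D$. This proves Theorem 2(D).

The same argument shows that
$$h(\operatorname{im}\mathrm{res}^D_A)=R_A(V)\qquad\text{if }a<0.\tag{7}$$
Indeed, $\mathrm{res}^D_A$ is $\rho$ followed by $T(V)\to M_A(V)$, and the latter map is onto by (6). In the neutral case, apply (4) to $\sigma_y$, whose sphere is $D(1)/A$.

**Proposition 7.** *For every $V\in RO(D(n))$, the image of $\beta:M_D(V)\to H^*(D)$ is $I(V)$.*

*Proof.* Call the image $I'(V)$. The case $n=1$ is (5), so let $n\ge2$ and $V=U+l\lambda$.

If $l<0$, Proposition 6 shows that every element of $M(V)$ is infinitely divisible by $a_\lambda$. Since $\beta(a_\lambda)=w$, we get $I'(V)=0$. If $l=0$, then $I'(V)=\inf I'(U)$ by (F1).

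For $l>0$ it suffices to prove
$$I'(V)=J(a,b)+wI'(V-\lambda),$$
since iterating this gives (1). Compare (6) with its Borel version. This shows that $\beta$ maps $T(V)$ onto
$$J(a,b)\subset H_D^*(S(\lambda))=H^*(D)/(w),$$
and that it is injective in degrees $d\ge2$. Since $\rho_V$ is onto, the desired equality holds in degrees $d\le1$.

Now let $2\le d\le a$. The degree one case, applied to $V-(d-1)\sigma_x$, gives a class with Borel image $x$. Multiplying it by $a_{\sigma_x}^{d-1}$ gives a class in $M^d(V)$ with Borel image exactly $x^d$. The same construction gives $y^d$ when $2\le d\le b$.

These classes map to a basis of $T^d(V)$. Together with $\ker\rho_V=a_\lambda M(V-\lambda)$, they therefore span $M^d(V)$. The equality follows. ∎

For $S=Q(n)$, (F2) gives $T(V)=H^*(S^3/S)$. The map $\rho_U$ is $\beta$ for $D(n)$, followed by $H^*(D(n))\to H^*(S^3/S)$. So Theorem 2(Q) follows from Proposition 7.

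## 7. Semidihedral groups

Let $S=SD(n)$ and $D=S/Z$. The subgroup $\langle r^2,s\rangle$ is a complex reflection group with basic invariants $z_1z_2$ and $z_1^{2^n}+z_2^{2^n}$. The element $r$ negates both. Hence
$$S(\lambda)/S\cong\mathbb RP^3.$$
The points of $S(\lambda)$ with nontrivial stabilizer form the subspace $S\times_{A\times Z}S(\lambda^A)$.

### The groups $T(V)$

Put $a=c_A(V)$. By Lemma 4 we may replace $V$ by $a\delta$. Then (F1) gives
$$T(V)=M_{C_2}(a\sigma;L),\qquad L=S(\lambda)/\langle r\rangle.$$
Here $L$ is a closed $3$-manifold with an involution whose fixed set is one circle.

Remove a small invariant open ball about a fixed point, and call the result $L^\circ$. Then $L/L^\circ=S^{1+2\sigma}$, so
$$M^d(a\sigma;L,L^\circ)=M^{d-3}((a-2)\sigma).$$
As $a$ varies, the maps $M(a\sigma;L,L^\circ)\to M(a\sigma;L)$ form a module map over the coefficient ring of $C_2$. By (3), every nonzero homogeneous element of the source has the generator of $M^0(-2\sigma)$ as a multiple. On that generator the map is the isomorphism
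$$H^3(L/C_2,L^\circ/C_2)\to H^3(\mathbb RP^3).$$
So the module map is injective. (This way of detecting free submodules is due to C. May [M].)

The fixed set of $L^\circ$ is an arc $\Gamma$, so $M(a\sigma;L^\circ)=M(a\sigma)\oplus M(a\sigma;L^\circ,\Gamma)$. By (F2) the second summand is $\tilde H^*(L^\circ/C_2)$, which has series $t+t^2$. We obtain a short exact sequence
$$0\to M^{*-3}((a-2)\sigma)\to T^*(V)\to M^*(a\sigma)\oplus\tilde H^*(L^\circ/C_2)\to0.\tag{8}$$
This proves the formula for $\tau$.

If $a\ge1$, then $u_\sigma$ acts injectively on both ends of (8), hence on the middle. The Borel cohomology of $L$ is the colimit of the groups $M(a\sigma;L)$ along $u_\sigma$, as one checks on the two orbits. Consequently
$$\beta\text{ is injective on }T(V)\text{ when }a\ge1.\tag{9}$$

### The Borel calculation

Put $X=S(\lambda)/Z$. We claim that
$$\ker\big(H^*(D)\to H_D^*(X)\big)=(w+y^2,\,y^3).\tag{10}$$

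The extension $S\to D$ splits over $A$, but not over $B$ or over the centre of $D$. Its class is therefore $w+y^2$. Both this class and its Steenrod square vanish in $H_D^*(X)=H_S^*(S^3)$, and
$$Sq^1(w+y^2)=(x+y)w\equiv y^3\pmod{w+y^2}.$$

It remains to see that the quotient $k[x,y]/(xy,y^3)$ injects. In degrees at most $2$, this follows from the five-term exact sequence of the extension and the $2$-connectivity of $S^3$. In degree $d\ge3$ the quotient is spanned by $x^d$, which is detected on an orbit $D/A\subset X$. This proves (10).

### The series $R(U)$

We must find the image of $\rho_U:M_D(U)\to M_D(U;X)$. Put $a=c_A(U)$. If $a\ge1$, the stated formula follows from (9), (10) and Proposition 7.

Suppose $a\le0$. Restriction to $A$ factors through $\rho_U$, so
$$R(U)=h(\operatorname{im}\mathrm{res}_A)+h\big(\rho_U(\ker\mathrm{res}_A)\big).\tag{11}$$
If $a=0$, the first term is $h(I^0(U))$. If $a<0$, it is $R_A(U)$ by (7), and $I^0(U)=0$.

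We now compute the second term. The nonfree part of $X$ is $X^s=D/A\times S^1$, so there is a map of pairs $(X,X^s)\to(\mathrm{pt},D/A)$. Since $H^*(D)\to H^*(A)$ is onto, $H_D^*(\mathrm{pt},D/A)$ is the ideal $(y,w)$. Consider the maps
$$(y,w)\xrightarrow{\ \phi\ }H_D^*(X,X^s)\cong M_D(U;X,X^s)\xrightarrow{\ i_U\ }M_D(U;X).$$
A class $\xi\in\ker\mathrm{res}_A$ lifts to $M_D(U;\mathrm{pt},D/A)$. Naturality of $\beta$ then gives
$$\rho_U(\xi)=i_U\phi(\beta\xi).$$

We have $\beta(\ker\mathrm{res}_A)=I^{>0}(U)$, because $M_A^d(U)=0$ for $d>0$ and $H^0(D)$ is detected on $A$.

Moreover $I^{>0}(U)\subset(y)$. For $n=1$, the definition shows that $I^d(V)\subset(y)$ whenever $c_A(V)\le0$ and $d>c_A(V)$. This statement passes to all $n$ by induction using (1).

The map $\phi$ is $H^*(D)$-linear, and $w+y^2$ acts as zero on its target by (10). That target is $H^*(X/D,X^s/D)$, which vanishes above degree $3$. So on $(y)=yk[y,w]$, the map $\phi$ factors through the substitutions $w=y^2$ and $y^4=0$.

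Finally, we show that $i_U\phi(y^j)\ne0$ for $j=1,2,3$. A Thom class multiplied by $u_\delta^{-a}$ gives $v\in M^0(-U;X)$ with $\beta(v)=1$. Then
$$v\cdot i_U\phi(y^j)=i_0\phi(y^j)=(i_0\phi(y))^j\in H^j(\mathbb RP^3).$$
The class $i_0\phi(y)$ is nonzero by (10), so its square and cube are nonzero too.

Thus the second term of (11) is the Hilbert series of the image of $I^{>0}(U)$ modulo $(w+y^2,y^4)$. This completes the proof of Theorem 2. ∎

## 8. Proof of Theorem 3

The Mackey functor $K\mapsto M_K(V)$ is cohomological. By the Cartan–Eilenberg theorem, restriction identifies $M_G(V)$ with the stable elements of $M_S(V)$.

### The prime 2

The argument is modelled on the Steinberg splittings of Mitchell–Priddy [MP].

The only unit of $\pi_0^KH$ is $1$. So a group isomorphism preserving the class of $V$ induces a canonical isomorphism on $M(V)$, and the conjugation maps are of this form. In particular, $C_G(K)$ acts trivially on $M_K(V)$.

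We use Alperin's fusion theorem [AKO, I.3]. Conjugations between subgroups of $S$ are generated by the $G$-automorphisms of $S$ and of its essential subgroups. For an essential subgroup $E$, the group $\mathrm{Out}_G(E)$ is not a $2$-group.

Among the subgroups of our $S$, only $D(1)$ and $Q(1)$ have automorphism groups that are not $2$-groups. Both have outer automorphism group $\Sigma_3$. If such an $E$ is proper in $S$, then $N_S(E)/E$ has order two and is generated by a transposition $\iota\in\Sigma_3$. Hence
$$M_G(V)=\{\xi\in M_S(V):\mathrm{res}_E\xi\text{ is }C_3\text{-invariant for all }E\in\mathcal E\}.$$
Write $M_E(V)=M_E(V)^{C_3}\oplus M_E'$, where $M_E'$ is the nontrivial isotypic part.

**Step 1: $h(M_E')=2\Theta_{m_E,l_E}$.** Invariance under $C_3$ forces $V|_E$ to have the form stated in the theorem.

First let $E=D(1)$ and $V=mW$ with $m\ge0$. By connectivity, $M^d(V)=0$ for $d>3m$. For $d\le3m$ we have $e_d\ge0$, so Theorem 1(b) and (5) show that $\beta$ is injective. For $0\le d\le3m$ its image is
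$$(x_1x_2x_3)^{(d-2m)_+}\,H^{\min(d,6m-2d)}(E).$$
The first factor is $C_3$-invariant. Counting eigenvalues shows that the nontrivial part of $H^j(E)$ has dimension $2\lceil j/3\rceil$. So $h(M'_E)=2g_m$. The invariant pairing (3) gives the same formula for $m<0$.

Now let $E=Q(1)$. The representations $W$ and $\lambda$ extend to the binary tetrahedral group, so the exact sequences of §4 are $C_3$-equivariant. The nontrivial part of $T$ has series $2(t+t^2)$. By (5), the image of $\rho_{mW}$ contains all of this part if $m>0$, and none of it otherwise. Applying (2) to the nontrivial parts gives $2\Theta_{m,l}$.

This proves the theorem when $S$ is $D(1)$ or $Q(1)$. Otherwise every $E\in\mathcal E$ is proper. Then $M_E'$ is a sum of copies of the two-dimensional projective simple $k\Sigma_3$-module, so
$$(M_E')^\iota=(1+\iota)M_E'$$
has half the dimension of $M_E'$. The natural map
$$\Psi:M_S(V)\to\bigoplus_{E\in\mathcal E}(M_E')^\iota$$
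has kernel $M_G(V)$. It remains to show that it is onto.

**Step 2: $\Psi$ is onto.** Take $E,E'\in\mathcal E$ and $\xi\in M_E'$. Expand $\mathrm{res}^S_{E'}\mathrm{tr}_E^S\xi$ by the double coset formula. Since $S=\langle r\rangle E$, we may choose the representatives $g$ in $\langle r\rangle$.

Terms with $gEg^{-1}=E'$ occur only when $E=E'$, and they sum to $(1+\iota)\xi$.

Consider any other term, and put $F=E'\cap gEg^{-1}$. An element outside $\langle r\rangle$ lies in at most one subgroup isomorphic to $D(1)$ or $Q(1)$. Indeed, such a subgroup is generated by that element and the subgroup of $\langle r\rangle$ of the same order as the element. Thus $F\le\langle r\rangle$. So $g$ centralizes $F$, and the term equals $\mathrm{tr}_F^{E'}\mathrm{res}_F^E\xi$. There are two cases.

* **$E\cong E'$.** Then $F$ has index two in both, and there is an isomorphism $E\to E'$ that is the identity on $F$. It preserves the character of $V$, because any two elements of $E\cup E'$ of equal order are $G$-conjugate. So $\mathrm{res}_F^E$ and $\mathrm{res}_F^{E'}$ have the same image. The term vanishes because $\mathrm{tr}_F^{E'}\mathrm{res}_F^{E'}=2=0$.
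* **$E\not\cong E'$.** Then $F=Z$. If $E\cong Q(1)$, the map $\mathrm{res}^E_Z$ is $C_3$-invariant, so it kills $M_E'$ and the term vanishes.

Hence the composite of $\Psi$ with the sum of the transfers is triangular. Its diagonal entries are the surjections $1+\iota$, so $\Psi$ is onto. This proves (a).

### Odd primes

Here $S$ is cyclic. Put $N=N_G(S)$.

Any $g\in G$ normalizes $K=S\cap gSg^{-1}$, since $S$ has only one subgroup of each order. The group $C=C_G(K)\cap\ker\det_V$ is normal in $N_G(K)$ and contains $S$. By the Frattini argument, $g\in NC$.

An element of $C_G(K)$ acts on $M_K(V)$ by its degree on $S^V$, viewed in $\pi_0^KH=k$. So $C$ acts trivially, and
$$M_G(V)=M_S(V)^N.$$

We compute the class $[M_S(V)]$ as a Laurent series over the Grothendieck group of $k[N/S]$-modules. For $F=\sum F_dt^d\in\mathbb Z((t))$, put
$$F^V=\sum_dF_d\,\det\nolimits_V\,\chi^{\lceil d/2\rceil}\,t^d.$$
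Write $\equiv$ for congruence modulo series of the form $(1+t)F^V$. Put $\eta=1/(1-t)$ and $\epsilon_c=(1-t^{c+1})\eta$. We claim that
$$[M_S(V)]\equiv\epsilon_c^V,\qquad c=c_S(V).\tag{12}$$
This is clear for the trivial group, with any $\chi$. We argue by induction. Passing to a nontrivial quotient of $S$ does not change $\chi$.

The Borel cohomology $H^*(S;\det_V)$ has class $\eta^V$ and is one-dimensional in each nonnegative degree. So the image of $\beta$ has class $F^V$ for some $F$. The exact sequence of the pair gives
$$[M_S(V;\mathrm{pt},EN)]\equiv[M_S(V)]+t\eta^V.\tag{13}$$

Put $U=V^Z$ and $b=c_Z(V)$, an even integer. Write $V-U=V_+-V_-$, where $V_\pm$ are $N$-representations with $V_\pm^Z=0$. The classes $a_{V_\pm}$ are $N$-invariant, and they act invertibly on the relative groups because $S$ acts freely on $S(V_\pm)$. Therefore
$$[M_S(V;\mathrm{pt},EN)]=t^b[M_S(U;\mathrm{pt},EN)].$$
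The Borel Euler classes of $V_\pm$ are nonzero and invariant. This forces $\det_U=\det_V\chi^{b/2}$, and hence $t^bF^U=(t^bF)^V$ for all $F$.

Now apply (13) to both $V$ and $U$, and apply the inductive hypothesis to $M_S(U)=M_{S/Z}(U)$. We get
$$[M_S(V)]\equiv(t^b\epsilon_{c-b})^V+t\big((t^b-1)\eta\big)^V\equiv\big(t^b\epsilon_{c-b}+(1-t^b)\eta\big)^V=\epsilon_c^V.$$
This proves (12).

Thus $[M_S(V)]=\epsilon^V+(1+t)F^V$ for some $F$. Taking dimensions gives $F=(P_S(V)-\epsilon)/(1+t)$. Taking invariants under the $p'$-group $N/S$ gives (b). ∎

## 9. Three geometric checks

* For $D(2)$, Theorem 2 gives $P(-\lambda)=0$ and $P(-W)=1$. Correspondingly, $S^\lambda/D(2)$ is a disc and $S^W/D(2)$ is a $3$-sphere.
* For $SD(n)$, Theorem 2 gives $P(i\sigma_y-\lambda)=f(i-4)$ for every integer $i$. This agrees with (F1) and the identification $S^\lambda/\langle r^2,s\rangle\cong S^{4\sigma}$ from §7.
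* For the binary icosahedral group acting on $\mathbb H$, Theorem 3 gives
$$P(-\mathbb H)=(2t^{-2}+2t^{-1}+1)-2(t^{-2}+t^{-1})=1,$$
as it must, since $S^3/G$ is the Poincaré homology sphere.

## References

[AKO] M. Aschbacher, R. Kessar, B. Oliver, *Fusion Systems in Algebra and Topology*, Cambridge University Press, 2011.

[AM] A. Adem, R. J. Milgram, *Cohomology of Finite Groups*, 2nd ed., Springer, 2004.

[CP] *$RO(C_p\times C_p)$-graded cohomology of universal spaces and the coefficient ring*, arXiv:2603.10626.

[DH] D. Dugger, C. Hazel, *The Bredon equivariant cohomology of a point for cyclic groups*, arXiv:2602.18680.

[DV] B. Deng, M. Voineagu, *$RO(C_2\times C_2)$-graded cohomology ring of a point and applications*, arXiv:2502.00956.

[HK] J. Holler, I. Kriz, *On $RO(G)$-graded equivariant "ordinary" cohomology where $G$ is a power of $\mathbb Z/2$*, Algebr. Geom. Topol. 17 (2017), 741–763.

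[HMZ] E. Hogle, C. May, F. Zou, *$RO(G)$-graded cohomology of a point is self-injective*, arXiv:2610.35351.

[KL] I. Kriz, Y. Lu, *On the $RO(G)$-graded coefficients of dihedral equivariant cohomology*, arXiv:2005.01225.

[Li] Y. Liu, *Universal spaces and splittings of equivariant spectra*, arXiv:2110.07695.

[Lu] Y. Lu, *On the $RO(G)$-graded coefficients of $Q_8$ equivariant cohomology*, arXiv:2111.01926.

[M] C. May, *A structure theorem for $RO(C_2)$-graded Bredon cohomology*, Algebr. Geom. Topol. 20 (2020).

[MP] S. Mitchell, S. Priddy, *Symmetric product spectra and splittings of classifying spaces*, Amer. J. Math. 106 (1984).

[Y] G. Yan, *The $RO(C_{2^n})$-graded homotopy of $H\underline{\mathbb F_2}$*, arXiv:2302.01490.

[Z] D. Zhang, *Complete $RO$-graded Tambara functor of $H\underline{\mathbb Z}$ for cyclic groups*, arXiv:2610.37885.
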